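# Sparre-Andersen theorem with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sparre-Andersen theorem fixes the first-passage statistics of a symmetric random walk regardless of its jump law. It is known to extend to jumps that carry a time cost, as long as distinct steps are independent. Here we remove independence. For every stationary sequence of jumps and costs, the forward and backward first-passage times obey an exact identity, which contains the known formula. We then determine the survival exponent of Lévy walks whose flight times are weighted sums of independent heavy-tailed variables. For kernels that decay fast enough the exponent is the root of an explicit equation, and any memory, even of a single step, raises it above $1/2$. For slowly decaying kernels $k^{-\mu}$ it equals $3/2-\mu$. We also obtain the decay in physical time, answering a question of Artuso, Cristadoro, Degli Esposti and Knight.

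---

The time at which a fluctuating quantity first changes sign governs problems as different as reaction kinetics, transport through a slab and the ruin of a gambler [1]. Few results about it are as robust as the Sparre-Andersen theorem (SA) [2,3]. For independent jumps with a common symmetric continuous law, the probability of staying on one side of the starting point for $n$ steps does not depend on that law, and decays as $n^{-1/2}$. Artuso, Cristadoro, Degli Esposti and Knight [4] carried SA over to physical time, letting the duration of a jump depend on its length. Their formula has since been embedded in a Spitzer-Baxter identity with costs and applied to Lévy random media [5]. SA also holds for exchangeable sign-invariant jumps [2,6]. Its scaling is found for run-and-tumble particles [7], for Lévy walks with independent flights [8], and for Markov walks with a spectral gap and enough moments [9]. For stationary increments, survival can be estimated through the expected maximum [10].

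To our knowledge, however, these works give no exact relation for time costs under general dependence, and do not cover heavy-tailed flights that remember one another. Ref. [4] closes by asking whether SA scaling holds for coupled velocity models, and for correlated step times such as those of Chechkin, Hofmann and Sokolov [11]. We first extend the formula of [4] to all stationary sequences. We then show that SA scaling holds for every symmetric velocity model with independent flights, but fails for Lévy walks with the flight times of [11], and we compute the exponents that replace it.

Consider a stationary sequence $(X_n,T_n)_{n\in\mathbb Z}$ of jumps and time costs $T_n>0$. Define $S_n$ and $C_n$ by $S_0=C_0=0$, $S_n-S_{n-1}=X_n$ and $C_n-C_{n-1}=T_n$. The forward and backward ladder indices and times are

$$
\tau=\min\{n\ge1:S_n>0\},\quad \tau'=\min\{n\ge1:S_{-n}\ge0\},\quad R=C_\tau,\quad L=-C_{-\tau'},
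$$

with value $\infty$ when no such index exists. For $s>0$ write $\hat\pi(s)=\mathbf E e^{-sR}$ and $c(s)=\mathbf Ee^{-sT_1}$. If the pairs are independent, with a law that is continuous and symmetric in $X$, the result of [4] is

$$
\hat\pi(s)=1-\sqrt{1-c(s)}.\tag{1}
$$

Our first result assumes only stationarity:

$$
\mathbf E\big[(1-e^{-sL})(1-e^{-sR})\big]=1-c(s).\tag{2}
$$

The proof uses the familiar decomposition at the location of the maximum [6,12], with a telescoping weight that accounts for the costs. For $i\le j$, let $k(i,j)$ be the leftmost maximizer of $S$ on $[i,j]$, and put

$$
\Omega(i,j)=(e^{sC_i}-e^{sC_{i-1}})(e^{-sC_j}-e^{-sC_{j+1}}).
$$

This weight depends only on $T_i,\dots,T_{j+1}$. For $i\le0\le j$ we have $k(i,j)=0$ exactly when $i>-\tau'$ and $j<\tau$. Also $C_n\to\pm\infty$ as $n\to\pm\infty$, by Poincaré recurrence. Hence the left side of Eq. (2) equals

$$
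\sum_{i\le0\le j}\mathbf E[\Omega(i,j);\,k(i,j)=0]
=\sum_{n\ge0}\sum_{k=0}^n\mathbf E[\Omega(0,n);\,k(0,n)=k]
=\sum_{n\ge0}\mathbf E\,\Omega(0,n),
$$

where each window has been shifted to start at $0$. The last sum telescopes to $1-c(s)$, which proves Eq. (2).

Suppose now that $\mathbf P(S_n=0)=0$ for $n\ge1$ and that the walk is reversible, meaning that $(-X_{1-n},T_{1-n})_n$ has the law of $(X_n,T_n)_n$. Then $L$ and $R$ have the same law, and Eq. (2) becomes

$$
\hat\pi(s)=1-\sqrt{1-c(s)-\chi(s)},\qquad \chi(s)=\mathrm{Cov}(e^{-sL},e^{-sR}).\tag{3}
$$

For independent steps $\chi=0$ and we recover Eq. (1). We shall see that a memory of one step can make $\chi$ cancel $1-c$ to leading order.

In the velocity model the walker moves linearly between the points $(C_n,S_n)$. Let $Q(t)$ be the probability that it has not entered $(0,\infty)$ by time $t$. If reversing any single jump preserves the law of the sequence, then

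$$
\tfrac12\,\mathbf P(R>t)\le Q(t)\le\mathbf P(R>t).\tag{4}
$$

Indeed, the event $\{R>t\}$ does not depend on the direction of the flight in progress at time $t$, and at least one of the two directions is safe. For independent flights, Eqs. (1) and (4) place $s\int_0^\infty e^{-st}Q(t)\,dt$ between $\frac12\sqrt{1-c(s)}$ and $\sqrt{1-c(s)}$. So SA scaling holds for every coupling of length and duration.

We now introduce memory. Consider the Lévy walk

$$
X_n=V_nT_n,\qquad T_n=\sum_{j=0}^n m_{n-j}\,\xi_j\qquad(n\ge1),\tag{5}
$$

with a kernel $m_k\ge0$, $m_0>0$. These are the step times of [11], where the jumps were taken independent of them. The velocities $V_n$ are iid, symmetric, bounded by $1$ and not identically zero. Taking $V_n$ to be one component of an isotropic unit vector covers the half-space problem in any dimension. The innovations $\xi_1,\xi_2,\dots$ are iid, positive and independent of the velocities, with

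$$
\mathbf P(\xi_1>x)=x^{-\alpha}\big(1+O(x^{-\omega})\big),\qquad 0<\omega\le\alpha<2.\tag{6}
$$

The initial condition $\xi_0\ge0$ is independent of everything else and has finite moments of all orders below $\alpha$.

One large innovation produces a cluster of long flights, whose shape is $W_l=\sum_{k=0}^l m_kV_k$. When $\sum m_k^2<\infty$, the cluster has an endpoint and a maximal excursion,

$$
J=\lim_l W_l,\qquad M=\max\big(0,\sup_l W_l\big),
$$

and $W^*=\sup_l|W_l|$ is square integrable. For $0\le b<\alpha$ define

$$
\Phi(b)=\int_0^\infty\Big(\mathbf E\big[(1-rJ)^b;\ rM<1\big]-1\Big)\frac{\alpha\,dr}{r^{1+\alpha}}.\tag{7}
$$

We write $\lesssim$ and $\asymp$ for bounds up to positive constants, and set $\mu_c=\max(\frac12,\frac32-\frac1\alpha)$. Our second result distinguishes two regimes.

- *Short memory.* Suppose $m_k=O(k^{-\mu})$ for some $\mu>\mu_c$. Then $\Phi$ has a unique zero $\beta$, and for some $0<A<\infty$
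$$
\mathbf P(\tau>n)\sim A\,n^{-\theta},\qquad \theta=\frac\beta\alpha,\qquad \frac12\le\theta<\min\Big(1,\frac1\alpha\Big).\tag{8}
$$
Moreover, $\theta=1/2$ if and only if $m_k=0$ for all $k\ge1$.

- *Long memory.* Suppose $m_k\asymp(1+k)^{-\mu}$ with $0\le\mu<\mu_c$, and $\xi_0=0$. Then
$$
\mathbf P(\tau>n)\asymp n^{-\theta},\qquad\theta=\tfrac32-\mu.\tag{9}
$$
For $\mu<1/2$ this holds for every law of the positive innovations, without Eq. (6).

To express these results in physical time, let $\sigma_n=m_0+\dots+m_n$. Let $d_n$ equal $n^{1/\alpha}$, $n\ln n$ or $n$ for $\alpha<1$, $\alpha=1$ or $\alpha>1$ respectively. In both regimes, as $t\to\infty$,

$$
Q(t)\asymp\mathbf P(R>t)\asymp n(t)^{-\theta}+t^{-\alpha},\qquad n(t)=\min\{n:\sigma_nd_n\ge t\}.\tag{10}
$$

In Eq. (10) we exclude the long-memory borderline $\mu<1/2$, $\alpha=(1-2\mu)/(2-2\mu)$.

The proof of Eq. (8) has four steps: we locate the zero of $\Phi$, solve a scale-invariant version of the problem, couple the walk to it, and iterate over scales. Combining a coupling with a harmonic function of the limit follows the strategy of Denisov and Wachtel [13].

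We start with $\Phi$. Since $\mathbf EJ=0$ and

$$
\big|(1-rJ)^b\mathbf 1_{\{rM<1\}}-1+brJ\big|\lesssim(rW^*)^2,
$$

the bracket in Eq. (7) is $O(\min(r^2,r^b))$. Thus $\Phi$ is finite, continuous and convex on $[0,\alpha)$, with $\Phi(0)=-\mathbf EM^\alpha<0$. It therefore has at most one zero.

If $M$ is replaced by $J^+=\max(J,0)$, symmetry turns Eq. (7) into $\frac12\mathbf E|J|^\alpha\varphi(b)$, where

$$
\varphi(b)=\int_0^\infty\big[(1-r)_+^b+(1+r)^b-2\big]\frac{\alpha\,dr}{r^{1+\alpha}}
=\frac{\Gamma(1+b)\Gamma(\alpha-b)\sin\pi(b-\frac\alpha2)}{\Gamma(\alpha)\sin\frac{\pi\alpha}2}.\tag{11}
$$

This classical integral reduces to two Beta functions for $\alpha<1$ and extends analytically in $\alpha$. Since $M\ge J^+$, we get $\Phi(\alpha/2)\le0$, with equality exactly when $M=J^+$ almost surely. That is the case without memory. Otherwise the event $\{V_0>0,\ J-m_0V_0<0\}$ has positive probability, and $M>J^+$ on it.

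For the opposite sign, note first that

$$
\mathbf P\big(\sup_lW_l<0\big)>0.\tag{12}
$$

To see this, force sufficiently many initial velocities below a fixed negative value and apply Kolmogorov's inequality to the remaining terms. On this event $M=0$ and $J<0$, so $\Phi(b)\to\infty$ as $b\uparrow\alpha$.

If $\alpha>1$ we also have $\Phi(1)>0$. At $b=1$ the bracket in Eq. (7) equals $\mathbf E[rJ-1;\,rM\ge1]$. By optional stopping, for almost every $r$ this is the mean overshoot of the martingale $rW_l$ above $1$, which is nonnegative, and positive for large $r$. Hence $\alpha/2\le\beta<\min(\alpha,1)$, with $\beta=\alpha/2$ exactly when there is no memory.

The second step concerns the scaling limit, a stable process decorated by the excursions of the clusters. Such limits appear in [14]. The decorations act as a critical killing, which is known to change boundary exponents of stable processes [15]. Take Poisson points $(u_i,r_i)$ with intensity $du\,\alpha r^{-1-\alpha}dr$ on $(0,\infty)^2$, marked by independent copies $(J_i,M_i)$ of $(J,M)$. Let $Z$ be the symmetric stable process with jumps $r_iJ_i$ at times $u_i$. Let $Z_u^*$ be the supremum of $Z$ on $[0,u]$ and of the values $Z_{u_i-}+r_iM_i$ with $u_i\le u$. For $y>0$,

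$$
\mathbf E\big[(y-Z_u)^\beta;\ Z_u^*<y\big]=y^\beta.\tag{13}
$$

Indeed, set $(y-Z_u)^\beta$ to zero once a cluster reaches $y$. At distance $x$ from the barrier its drift is $x^{\beta-\alpha}\Phi(\beta)=0$. It is dominated by $(y+\sup_{[0,u]}|Z|)^\beta$, which is integrable. By Itô's formula it is a martingale when stopped at the first time the distance drops below $\eta>0$. The stopped paths contribute at most $\eta^\beta$, and $\eta\to0$ gives Eq. (13).

We use the Kesten-Goldie theorem [16] in the following form. Let $B>0$ and $D\ge0$ satisfy $\mathbf ED^\theta=1$, $\mathbf ED^\theta\ln^+D<\infty$ and $\mathbf EB^\theta<\infty$, with $\ln D$ nonarithmetic given $D>0$. If $\zeta$ is finite and has the law of $B+D\zeta'$, where $\zeta'$ is a copy of $\zeta$ independent of $(B,D)$, then $u^\theta\mathbf P(\zeta>u)\to A_0\in(0,\infty)$.

By scaling and the Markov property, this applies to $\zeta=\inf\{u:Z_u^*\ge1\}$, with $B=\zeta\wedge1$ and $D=(1-Z_1)^\alpha\mathbf 1_{\{\zeta>1\}}$. Here $\mathbf ED^\theta=1$ by Eq. (13), $D$ has all moments of order below $1$, and $Z_1$ has a density. Scaling once more,

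$$
U(y):=\mathbf P(Z_1^*<y)\sim A_0\,y^\beta\qquad(y\downarrow0).\tag{14}
$$

The third step is the coupling. Lowering $\mu$ if necessary, assume $\mu<1$, and put $\nu=\mu-\frac12$ and $\ell_n=n^{1/\alpha}$. Since $\mu>\mu_c$, we can fix $p$ with

$$
\beta<p<\min(\alpha,1),\qquad 1/p<1/\alpha+\nu.\tag{15}
$$

In particular $1-\nu<p/\alpha$. Below, $\delta>0$ is a small exponent that may decrease from line to line. We claim that, for $\xi_0=0$, the walk and $Z$ can be built together so that

$$
\Delta_0=\Big|\frac{S_n}{\ell_n}-Z_1\Big|+\Big|\max_{0\le k\le n}\frac{S_k}{\ell_n}-Z_1^*\Big|
\quad\text{obeys}\quad
\mathbf E\Delta_0^p\lesssim1,\quad \mathbf P(\Delta_0>n^{-\delta})\lesssim n^{-\delta}.\tag{16}
$$

Let $S^<$ be the contribution of any set of innovations not exceeding $\varepsilon\ell_n$, selected independently of the velocities, where $\varepsilon\le1$. Given the innovations it is a martingale. Doob's inequality and the bound $\mathbf E[\xi_1;\xi_1\le\ell_n]\lesssim\ell_n^{1-p}$ give

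$$
\mathbf E\max_{k\le n}(S_k^<)^2\lesssim n\big[(\varepsilon\ell_n)^{2-\alpha}+\sigma_n^2\ell_n^{2-2p}\big]\lesssim\ell_n^2\big(\varepsilon^{2-\alpha}+n^{-\delta}\big).\tag{17}
$$

By subadditivity of $x^p$, the innovations above $\ell_n$ contribute $O(n\ell_n^{p-\alpha})$ to the $p$-th moment of the maximum. Therefore

$$
\mathbf E\max_{k\le n}|S_k|^p\lesssim\ell_n^p.\tag{18}
$$

The same splitting applies to $Z$, which gives the first bound in Eq. (16).

For the second bound, let $\bar r_j$ be the largest $r_i$ with $u_i$ in the $j$-th slot $(\frac{j-1}n,\frac jn]$. The variables $\ell_n\bar r_j$ are independent, with distribution function $\exp(-x^{-\alpha})$. We can thus set $\xi_j=f(\ell_n\bar r_j)$, where the quantile transform satisfies $f(x)=x(1+O(x^{-\omega}))$ by Eq. (6).

Let $h=\lfloor\sqrt n\rfloor$, let $\varepsilon$ be a small negative power of $n$, and call a point with $u_i\le1$ *big* if $r_i>\varepsilon$. Outside an event of probability $O(\varepsilon^{-2\alpha}n^{-1/2})$, the slots of the big points are more than $h$ apart and more than $h$ from $n$. In that case, build the mark of the big point in slot $j$ from $V_j,\dots,V_{j+h}$, followed by fresh independent velocities. Build all other marks from fresh velocities. The windows are disjoint, so the marks have the required law.

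Now keep only the big points in both processes, truncate the kernel at lag $h$, and replace $f(x)$ by $x$. The rescaled endpoints and maxima then coincide. These changes cause three errors.

- The discarded innovations are at most $2\varepsilon\ell_n$, so Eq. (17) controls them.
- The discarded points change $Z_1$ and $Z_1^*$ by $O(\varepsilon^{1-\alpha/2})$ in $L^2$. This follows from Doob's inequality and $\mathbf E\sum_{u_i\le1,\,r_i\le\varepsilon}r_i^2M_i^2\lesssim\varepsilon^{2-\alpha}$.
- Truncating the kernel and replacing $f$ cause an error with $p$-th moment $O\big(\varepsilon^{p-\alpha}[h^{-\nu p}+(\varepsilon\ell_n)^{-\omega p}]\big)$, since $\sum_{k>h}m_k^2\lesssim h^{-2\nu}$.

If $\varepsilon$ decays slowly enough, all these bounds are negative powers of $n$. Markov's inequality completes the proof of Eq. (16).

In the fourth step we iterate, keeping track of the rescaled distance and of the stored memory:

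$$
y_n=-\frac{S_n}{\ell_n},\qquad g_n=\frac{n^\kappa}{\ell_n}\sum_{j=0}^n\frac{\xi_j}{(n+1-j)^{\nu}}.
$$

By Eq. (15) we can choose $\kappa>0$ with $\kappa\le1/\alpha+\nu-1/p$ and $\rho:=2^{\theta+p\kappa-p/\alpha}<1$. Subadditivity then gives $\mathbf Eg_n^p\lesssim1$.

Write $\mathbf E_n$ and $\mathbf P_n$ for conditioning on all variables of index at most $n$. Let $N\ge2n$, with $u=(N-n)/n$ bounded. After step $n$ the motion is a fresh walk plus $\sum a_kV_k$, where $a_k=\sum_{j\le n}m_{k-j}\xi_j$. The triangle inequality gives $(\sum_{k>n}a_k^2)^{1/2}\lesssim\ell_nn^{-\kappa}g_n$. Couple the fresh walk to a copy of $Z$ independent of the past, and let

$$
\Delta=\Big|\frac{S_N-S_n}{\ell_n}-Z_u\Big|+\Big|\max_{n\le k\le N}\frac{S_k-S_n}{\ell_n}-Z_u^*\Big|.
$$

With $\varepsilon=n^{-\delta}$ and $\delta$ small, Eq. (16) and Doob's inequality give

$$
\mathbf E_n\Delta^p\lesssim1+\varepsilon g_n^p,\qquad\mathbf P_n(\Delta\ge\varepsilon)\lesssim\varepsilon(1+g_n^p).\tag{19}
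$$

Work on $\{\tau>n\}$. When $\Delta<\varepsilon$, survival up to $N$ is implied by $Z_u^*<y_n-\varepsilon$ and implies $Z_u^*<y_n+\varepsilon$. Hence, up to additive errors $O(\varepsilon(1+g_n^p))$,

$$
U\big((y_n-\varepsilon)u^{-1/\alpha}\big)\le\mathbf P_n(\tau>N)\le U\big((y_n+\varepsilon)u^{-1/\alpha}\big).\tag{20}
$$

When $\Delta<\varepsilon$, the distance $-S_N/\ell_n$ is also within $\varepsilon$ of $y_n-Z_u$. Apply Eq. (13) at $y_n\pm\varepsilon$, the lower bound being trivial if $y_n\le\varepsilon$. Bound $\mathbf E_n[(y_n+|Z_u|+\Delta)^\beta;\Delta\ge\varepsilon]$ by Hölder's inequality and Eq. (19). This gives

$$
\Big|\mathbf E_n\big[(-S_N/\ell_n)^\beta;\,\tau>N\big]-y_n^\beta\Big|\lesssim\big(\varepsilon^\beta+\varepsilon^{1-\beta/p}\big)\big(1+y_n^p+g_n^p\big).\tag{21}
$$

Introduce

$$
q_n=n^\theta\mathbf P(\tau>n),\quad w_n=\mathbf E[(-S_n)^\beta;\tau>n],\quad v_n=n^\theta\mathbf E[y_n^p+g_n^p;\tau>n].
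$$

Since $\ell_n^\beta=n^\theta$, we have $w_n\le q_n+v_n$. For a constant $K\ge1$ and $\epsilon_n=Kn^{-\delta}$,

$$
\begin{aligned}
|w_{2n}-w_n|&\le\epsilon_n(q_n+v_n),\\
q_{2n}&\le Kw_n+\epsilon_n(q_n+v_n),\\
v_{2n}&\le(\rho+\epsilon_n)v_n+Kq_n.
\end{aligned}\tag{22}
$$

The first line is Eq. (21). The second follows from Eq. (20) and $U(y)\lesssim y^\beta$. For the third, use $y_{2n}\le2^{-1/\alpha}(y_n+|Z_1|+\Delta)$ and $g_{2n}\le2^{\kappa-1/\alpha}g_n+g'$, where $g'$ involves only new innovations and has bounded $p$-th moment.

Put $z_n=v_n+(K/\rho)q_n$. For large $n$, Eq. (22) gives $z_{2n}\le\rho'z_n+K'w_n$ with $\rho'<1$. Fix a large power of two $n_0$, let $n_i=2^in_0$, and let $\bar w_i=\max(z_{n_0},w_{n_0},\dots,w_{n_i})$. Then $z_{n_i}\lesssim\bar w_i$, and so $\bar w_{i+1}\le(1+O(\epsilon_{n_i}))\bar w_i$. The errors are summable. Thus $w_{n_i}$ has a limit $w_\infty$, and

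$$
z_{n_i}\lesssim z_{n_0},\qquad|w_\infty-w_{n_0}|\lesssim\epsilon_{n_0}z_{n_0},\tag{23}
$$

with constants independent of $n_0$.

We must check that $w_\infty>0$. All the estimates were conditional on the past, so Eq. (23) also holds, with the same constants, for expectations restricted to an event $\mathcal E$ determined at step $n_0$. Take $\xi_1\in[\Lambda\ell_{n_0},2\Lambda\ell_{n_0}]$. By Eq. (12), with probability bounded below uniformly in $n_0$ and $\Lambda$, its contribution to every $-S_k$, $1\le k\le n_0$, lies between two fixed positive multiples of $\Lambda\ell_{n_0}$. Its contribution to $g_{n_0}$ is at most $2\Lambda$, because $\kappa<\nu$. By the argument for Eq. (18), the other innovations contribute to $\max|S_k|/\ell_{n_0}$ and to $g_{n_0}$ with bounded $p$-th moments.

For a large fixed $\Lambda$ we therefore obtain an event $\mathcal E$ of positive probability on which $\tau>n_0$, $y_{n_0}\asymp1$ and $g_{n_0}\lesssim1$, uniformly in $n_0$. The restricted quantities satisfy $z_{n_0}\lesssim w_{n_0}$. For large $n_0$, Eq. (23) then makes the restricted limit positive, and so $w_\infty>0$.

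Finally, given $N$, choose a power of two $n$ with $\Lambda\le N/n<2\Lambda$, where $\Lambda\ge2$ is now arbitrary. By Eq. (14), for every $\eta>0$ we have $|U(y)-A_0y^\beta|\le\eta y^\beta+K_\eta y^p$ for all $y\ge0$. Inserting this in Eq. (20) and using Eq. (23),

$$
\limsup_{N\to\infty}|q_N-A_0w_\infty|\lesssim\eta+K_\eta\Lambda^{\theta-p/\alpha}+\Lambda^{-1}.
$$

Letting $\Lambda\to\infty$ and then $\eta\to0$ proves Eq. (8), with $A=A_0w_\infty$.

We turn to long memory, where clusters overlap and a different argument is needed. Freeze the innovations, write $\mathbf P_\xi$ and $\mathbf E_\xi$ for the average over velocities, and set

$$
B_n^2=\sum_{k=1}^nT_k^2,\qquad G_n=\sum_{j=0}^n\xi_j,\qquad H_n=\mathbf E_\xi[-S_n;\tau>n].
$$

By optional stopping, $H_n=\mathbf E_\xi[S_\tau;\tau\le n]$, which increases with $n$. We claim that, with constants depending only on the velocity law and $m_0$,

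$$
\mathbf P_\xi(\tau>n)\asymp\frac{H_n}{B_n},\qquad\xi_1\lesssim H_n\le\mathbf E_\xi[T_\tau;\tau\le n].\tag{24}
$$

The bounds on $H_n$ follow from $H_n\ge H_1$ and $S_\tau\le T_\tau$. The upper bound on the probability is an argument of [17]. Both $\mathbf 1_{\{\tau>n\}}$ and $(-S_n)^+$ decrease in each velocity, so Harris's inequality gives $H_n\ge\mathbf P_\xi(\tau>n)\,\mathbf E_\xi(-S_n)^+$. Comparing second and fourth moments gives $\mathbf E_\xi(-S_n)^+\gtrsim B_n$. For the lower bound, symmetry gives $\mathbf P_\xi(\tau\ge k)\le2\mathbf P_\xi(\tau>k)$, whence

$$
\mathbf E_\xi[S_n^2;\tau>n]\le\sum_{k\le n}T_k^2\,\mathbf P_\xi(\tau\ge k)\lesssim H_n\sum_{k\le n}\frac{T_k^2}{B_k}\le2H_nB_n.
$$

The Cauchy-Schwarz inequality $H_n^2\le\mathbf P_\xi(\tau>n)\,\mathbf E_\xi[S_n^2;\tau>n]$ completes the proof of Eq. (24).

Suppose $\mu<1/2$. Then $B_n\lesssim n^{1/2-\mu}G_n$, and $\mathbf E[\xi_1/G_n]=1/n$ by exchangeability. This is the lower bound in Eq. (9).

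For the upper bound, let $I_j$ consist of $j$ and the integers in $[n/4,n/2]$. Then $B_n\gtrsim(n+1-j)^{1/2-\mu}\sum_{i\in I_j}\xi_i$. The event $\{\tau\ge\min I_j\}$ contains $\{\tau\ge j\}$ and is independent of $(\xi_i)_{i\in I_j}$. Using $T_\tau\lesssim G_\tau$ and exchangeability within $I_j$,

$$
\mathbf P(\tau>n)\lesssim\sum_{j=1}^n\mathbf E\Big[\frac{\xi_j}{B_n};\tau\ge j\Big]
\lesssim\frac1n\sum_{j=1}^n\frac{\mathbf P(\tau\ge j\wedge\frac n4)}{(n+1-j)^{1/2-\mu}}\lesssim n^{-\theta}F_n,
$$

where $F_n=\sum_{j=1}^n\mathbf P(\tau\ge j)$. Hence $F_{n+1}\le(1+O(n^{-\theta}))F_n$. Since $\theta>1$, the sequence $F_n$ is bounded and Eq. (9) follows. No assumption on the tail of $\xi_1$ was used.

Suppose instead that $1/2\le\mu<\mu_c$, so that $1\le1/\theta<\alpha$. Fix $a\in(1/\theta,\alpha)$. Young's convolution inequality gives $B_n\lesssim n^{\theta-1/a}(\sum_{j\le n}\xi_j^a)^{1/a}$, so $\mathbf EB_n\lesssim n^\theta$. The lower bound follows from $\mathbf E[\xi_1/B_n]\ge(\mathbf E\sqrt{\xi_1})^2/\mathbf EB_n$.

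For the upper bound, since $\mu a/(a-1)>1$, Hölder's inequality gives

$$
T_k\lesssim\Big(\sum_{j=1}^k\xi_j^a\Big)^{1/a}\le\sum_{j=1}^kj^{1/a-1}(1+\xi_j^a).
$$

As $\xi_j$ is independent of $\{\tau\ge j\}$, we get $\mathbf E[T_\tau;\tau\le n]\lesssim\tilde F_n:=\sum_{j=1}^nj^{1/a-1}\mathbf P(\tau\ge j)$. Also $B_n\gtrsim n^{1/2-\mu}G_{\lfloor n/2\rfloor}\gtrsim n^\theta$, outside an event of exponentially small probability. So $\mathbf P(\tau>n)\lesssim n^{-\theta}\tilde F_n$, and $\tilde F_{n+1}\le(1+O(n^{1/a-1-\theta}))\tilde F_n$. Since $\theta>1/a$, the sequence $\tilde F_n$ is bounded. This completes Eq. (9), and also shows that $\mathbf ET_\tau<\infty$ in this case.

It remains to pass to physical time. By Eq. (4) it suffices to treat $R$. Write $n=n(t)$. The lower bound $t^{-\alpha}$ follows from $R\ge m_0\xi_1$. By Eq. (6), a sum of $n$ innovations exceeds a fixed fraction of $d_n$ with probability bounded below. Hence, for $k=\Lambda n$ with $\Lambda$ a large integer, the event $\{G_{2k}-G_k\le d_n\}$ has probability below any prescribed $\eta$. It is independent of $\{\tau>k\}$, and outside it $C_{3k}>\sigma_kd_n\ge t$. For small $\eta$,

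$$
\mathbf P(R>t)\ge\mathbf P(\tau>3k)-\eta\,\mathbf P(\tau>k)\gtrsim n^{-\theta}.
$$

For the upper bound with short memory, note that $R>t$ and $\tau<n$ force $G_\tau>d_{n-1}$. Truncate each innovation at $d_{n-1}$ and use $\mathbf E[\xi_1\wedge d_n]\lesssim d_n/n$. Markov's inequality and Wald's identity bound the probability by a multiple of $d_n^{-p}+\mathbf E[\tau\wedge n]/n\lesssim n^{-\theta}$.

With long memory, let $N=\min\{k:C_k>t\}$. It depends only on the innovations, and $B_N\ge t/\sqrt N$. Since $\{R>t\}=\{\tau\ge N\}$, Eq. (24) gives

$$
\mathbf P(R>t)\lesssim n^{-\theta}+\mathbf E[T_\tau/B_N;\ \tau\le N\le n].\tag{25}
$$

For $\mu\ge1/2$ the last term is at most $\sqrt n\,\mathbf ET_\tau/t\asymp n^{-\theta}$. For $\mu<1/2$, put $\gamma=(1-2\mu)/(2-2\mu)$. If $j\le N\le n$ and $l=N+1-j$, then $B_N\gtrsim\xi_jl^{1/2-\mu}$ and $B_N\ge t/\sqrt{jl}$. Their geometric mean with weights $1-\gamma$ and $\gamma$ does not involve $l$, so

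$$
\frac{\xi_j}{B_N}\lesssim j^{\gamma/2}\min\Big\{1,\ \Big(\frac{\xi_j}t\Big)^\gamma,\ \frac{\xi_j\sqrt n}t\Big\}.
$$

Splitting at $\xi_j=d_n$ and $\xi_j=t$, and using $t\asymp n^{1-\mu}d_n$, shows that the minimum has mean $O(n^{-\theta}+t^{-\alpha})$ when $\gamma\ne\alpha$. It is independent of $\{\tau\ge j\}$, and $\sum_jj^{\gamma/2}\mathbf P(\tau\ge j)<\infty$ because $\gamma/2<\theta-1$. Inserting $T_\tau\lesssim G_\tau$ in Eq. (25) proves Eq. (10).

As an example, take $V_n=\pm1$ and $T_n=\xi_n+\xi_{n-1}$, with all innovations drawn from the same continuous law. This walk is stationary and reversible, its signs are independent, and its steps are independent beyond nearest neighbours. The pair $(J,M)$ is uniform on $(2,2)$, $(0,1)$, $(0,0)$ and $(-2,0)$. Hence $4\Phi(b)=2^\alpha\varphi(b)-1$, and $\beta$ solves

$$
2^\alpha\,\Gamma(1+\beta)\,\Gamma(\alpha-\beta)\,\sin\pi\Big(\beta-\frac\alpha2\Big)=\Gamma(\alpha)\sin\frac{\pi\alpha}2.\tag{26}
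$$

For $\alpha=1$ this reads $\tan\pi\theta=-2\pi\theta$, so $\theta\approx0.585$. For $\alpha\neq1$, Eq. (10) gives $1-\hat\pi(s)\asymp(1-c(s))^\theta$ as $s\to0$. Since $\theta>1/2$, Eq. (3) then shows that $\chi(s)/(1-c(s))\to1$: the covariance cancels the SA term to leading order.

For the exponential kernel $m_k=\lambda^k$, Eq. (10) gives $Q(t)\asymp t^{-\beta}$ for $\alpha<1$ and $Q(t)\asymp t^{-\beta/\alpha}$ for $\alpha>1$. These replace the SA decays $t^{-\alpha/2}$ and $t^{-1/2}$. In particular, SA scaling fails even when the mean flight time is finite.

These kernels attain every exponent allowed by Eq. (8). By dominated convergence, $\beta$ is continuous in $\lambda\in[0,1)$, and it is unchanged by rescaling the kernel. As $\lambda\to1$, the normalized pair $(J,M)$ converges in law, with bounded second moments, to the endpoint and maximum of a Brownian motion on $[0,1]$. For that pair the bracket in Eq. (7) is negative when $0<b<1$, by Jensen's inequality for the stopped motion. Hence $\beta\to\min(\alpha,1)$, and $\theta$ covers the whole interval $[\frac12,\min(1,\frac1\alpha))$.

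To conclude, Eq. (2) holds under any stationary dependence, whereas the exponent $1/2$ is destroyed once heavy-tailed flights come in clusters. For power-law kernels with $\mu<1/2$ a different universality appears, since the exponent $3/2-\mu$ does not depend on the law of the innovations. We have not treated the critical kernel $\mu=\mu_c$ or the borderline excluded from Eq. (10). The amplitudes in Eqs. (9) and (10), and pointwise asymptotics of the first-passage density, also remain to be determined.

---

[1] S. Redner, *A Guide to First-Passage Processes* (Cambridge University Press, 2001); A. J. Bray, S. N. Majumdar and G. Schehr, Adv. Phys. **62**, 225 (2013).

[2] E. Sparre Andersen, Math. Scand. **2**, 195 (1954).

[3] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Ch. XII.

[4] R. Artuso, G. Cristadoro, M. Degli Esposti and G. Knight, Phys. Rev. E **89**, 052111 (2014).

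[5] A. Bianchi, G. Cristadoro and G. Pozzoli, arXiv:2206.02271.

[6] Q. Berger and L. Béthencourt, arXiv:2304.09031.

[7] F. Mori, P. Le Doussal, S. N. Majumdar and G. Schehr, Phys. Rev. Lett. **124**, 090603 (2020).

[8] N. Korabel and E. Barkai, J. Stat. Mech. P05022 (2011); V. V. Palyulin et al., New J. Phys. **21**, 103028 (2019).

[9] I. Grama, R. Lauvergnat and É. Le Page, Ann. Probab. **46**, 1807 (2018).

[10] F. Aurzada, N. Guillotin-Plantard and F. Pène, arXiv:1606.00236.

[11] A. V. Chechkin, M. Hofmann and I. M. Sokolov, Phys. Rev. E **80**, 031112 (2009).

[12] A. Dembo, J. Ding and F. Gao, Ann. Inst. H. Poincaré Probab. Statist. **49**, 873 (2013); F. Aurzada and M. Buck, arXiv:1710.05777.

[13] D. Denisov and V. Wachtel, Ann. Probab. **43**, 992 (2015).

[14] B. Basrak, H. Planinić and P. Soulier, Probab. Theory Relat. Fields **172**, 869 (2018).

[15] S. Cho, P. Kim, R. Song and Z. Vondraček, J. Math. Pures Appl. **143**, 208 (2020).

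[16] C. M. Goldie, Ann. Appl. Probab. **1**, 126 (1991), Theorem 4.1. For its use on lifetimes of self-similar Markov processes, see V. Rivero, Bernoulli **11**, 471 (2005).

[17] D. Denisov, A. Sakhanenko and V. Wachtel, Ann. Probab. **46**, 3313 (2018).
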